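# Rigidity in fixed angle inverse scattering from energy conservation and Dirichlet's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oksanen, Rakesh and Salo proved that one plane wave distinguishes a sound speed from the constant one, and that $n(n+1)/2$ plane waves distinguish a Riemannian metric on $\mathbb R^n$ from the Euclidean metric. We give a short proof based on integration by parts. It uses no geodesics, no propagation of singularities and no unique continuation. It also proves more: $n$ plane waves suffice for a metric, and the observation time does not depend on the medium.

## 1. Introduction

Let $n\ge2$, let $B\subset\mathbb R^n$ be the open unit ball, and let $g_0$ be the Euclidean metric. Let $g$ be a smooth Riemannian metric and $m$ a smooth positive function on $\mathbb R^n$, with $g=g_0$ and $m=1$ outside a compact subset of $B$. Put
$$
d\mu=m\sqrt{\det g}\,dx,\qquad
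A=\frac1{m\sqrt{\det g}}\sum_{i,j}\partial_i\big(m\sqrt{\det g}\,g^{ij}\partial_j\big),\qquad
\mathcal L=\partial_t^2-A .
$$
The choice $m=1$ gives $A=\Delta_g$. The choice $g=\rho g_0$, $m=\rho^{(2-n)/2}$ gives $A=\rho^{-1}\Delta$.

For a unit vector $\omega$, let $U_\omega$ be the distribution solving
$$
\mathcal LU_\omega=0\ \text{ in }\mathbb R^n\times\mathbb R,\qquad U_\omega=H(t-x\cdot\omega)\ \text{ for }t<-1,
$$
where $H$ is the Heaviside function. We call $\omega$ **$T$-transparent** if the boundary data are those of the Euclidean medium:
$$
U_\omega=H(t-x\cdot\omega)\quad\text{on }\partial B\times(-\infty,T).
$$

**Theorem 1.** *Let $T>1$.*

*(a) If $A=\rho^{-1}\Delta$ and some direction is $T$-transparent, then $\rho=1$.*

*(b) If $A=\Delta_g$ and $e_1,\dots,e_n$ are $T$-transparent, then $g=\psi^*g_0$ for a diffeomorphism $\psi$ of $\mathbb R^n$ that is the identity outside $B$.*

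### Previous results

For $\rho$ close to $1$, uniqueness and stability results are due to Romanov [9] and to Ma, Potenciano-Machado and Salo [5]. The results without smallness assumptions are the two main theorems of Oksanen, Rakesh and Salo [6]:

- statement (a), for $T>4\sqrt{\max\rho}-1$;
- statement (b), for $T>4\sqrt{g_{\max}}-1$ and with all $n(n+1)/2$ directions $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$, assumed transparent.

Here $g_{\max}$ is the supremum of the eigenvalues of $g$. Both time thresholds are at least $3$, so Theorem 1 contains both results.

The proof in [6] has four stages.

1. Propagation of singularities turns the data into information about geodesics.
2. Topological and focal point arguments show that these geodesics foliate the ball, so the first arrival time $\alpha$ is smooth.
3. The Robbiano–Tataru unique continuation theorem, an energy estimate up to a characteristic surface, and a regularity argument give $U_\omega=H(t-\alpha)$. Hence $\alpha$ is harmonic.
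4. Rigidity is deduced from the functions $\alpha$.

The Lorentzian analogue [7] follows the same plan. The later paper [8] proves a more general Lorentzian uniqueness theorem from plane waves with a continuum of time delays. It replaces unique continuation by weighted $L^2$ estimates, but keeps the geometric step and the analysis of the wave front. (It refers to a companion article on time-independent coefficients, which I have not seen.) The proof in [6] is the simplest earlier one that I know.

### What is new

Stages 1–3 are replaced by a direct proof of the following statement.

**Proposition 2.** *If $T>1$ and $\omega$ is $T$-transparent, then there is $\alpha\in C^\infty(\mathbb R^n)$ such that*
$$
A\alpha=0,\qquad |d\alpha|_g=1,\qquad \alpha=x\cdot\omega\ \text{ outside }B.
$$

By conservation of energy, a short pulse leaves the ball completely. Its Laplace transform in time is therefore smooth and positive near frequency zero. Dirichlet's principle, applied to the logarithm of this transform, produces $\alpha$.

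The bound $T>1$ and the reduction to $n$ directions are also new, to my knowledge. Section 5, which is not needed for Theorem 1, shows that the time threshold in (a) cannot be lowered and determines the least number of directions in (b).

### Credit for the ingredients

From [6] I take the aim of finding harmonic solutions of the eikonal equation, the exterior uniqueness step, the deduction of (a), and the use of these solutions as coordinates in (b). That boundary data determine the interior energy is familiar from the boundary control method [4]. The logarithmic substitution is that of Hopf and Cole. Varadhan [10] used it for large Laplace parameter, whereas we use it near zero. The Jacobian argument in Section 4 is the one behind Besicovitch's volume inequality; see [2].

## 2. Standard tools

All functions are real valued, and $\nu$ denotes the outer unit normal.

**Green's formula.** For smooth $a,b$,
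$$
\int_B\big(a\,Ab+\langle da,db\rangle_g\big)\,d\mu=\int_{\partial B}a\,\partial_\nu b\,dS. \tag{1}
$$
Taking $a=b$ shows that a solution of $Aa=0$ in $B$ is determined by its boundary values.

**Energy identity.** Let $G$ be $B$, $\mathbb R^n\setminus\overline B$ or $\mathbb R^n$. Let $z$ be smooth with $\mathcal Lz=0$ in $G$ during some time interval. If $G$ is unbounded, assume that $z$ has bounded support in $x$, locally uniformly in $t$. Green's formula on $G$, with $a=z_t$ and $b=z$, gives
$$
\frac{d}{dt}\int_G\big(z_t^2+|dz|_g^2\big)\,d\mu=2\int_{\partial G}z_t\,\partial_\nu z\,dS. \tag{2}
$$
Here $dz$ is the differential in $x$.

**Well-posedness** [1, Chapter 3]. For $F\in C_c^\infty(\mathbb R^{n+1})$, the equation $\mathcal Lw=F$ has exactly one distribution solution that vanishes for $t\ll0$. This solution is smooth, and its support meets each half-space $\{t\le t_0\}$ in a compact set.

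**Meaning of the data.** As in [6], the data are the usual restriction of the distribution $U_\omega$ to the non-characteristic cylinder $\Sigma=\partial B\times\mathbb R$. By its construction [3, Theorems 8.2.3, 8.2.4 and their proofs], this restriction is the limit in $\mathcal D'(\Sigma)$ of $(U_\omega*\chi_j)|_\Sigma$, where $\chi_j$ are standard mollifiers on $\mathbb R^{n+1}$.

## 3. Proof of Proposition 2

Fix $0<\varepsilon<T-1$ and a nonzero $f\in C_c^\infty((0,\varepsilon))$ with $f\ge0$. Let $K=\overline B\times[-1,1+\varepsilon]$.

### Step 1. A smooth pulse

Write $*_t$ for convolution in time, and set
$$
u=f'*_tU_\omega,\qquad u_0=f'*_tH(t-x\cdot\omega)=f(t-x\cdot\omega),\qquad w=u-u_0 .
$$
Then $\mathcal Lu=0$. The convolution involves only earlier times, so $w=0$ for $t<-1$. Also $\mathcal Lw=(A-\Delta)u_0$ is smooth and supported in $K$. By well-posedness, $w$ is smooth and has bounded support in $x$, locally uniformly in $t$. In particular $u$ is smooth.

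Restrict the identity $u*\chi_j=f'*_t(U_\omega*\chi_j)$ to $\Sigma$ and let $j\to\infty$. This gives $u|_\Sigma=f'*_t(U_\omega|_\Sigma)$. Transparency therefore implies
$$
w=0\quad\text{on }\partial B\times(-\infty,T). \tag{3}
$$

### Step 2. The pulse leaves the ball

We claim that
$$
\operatorname{supp}w\subset K. \tag{4}
$$

Apply (2) to $w$ in the exterior of the ball. By (3), the energy of $w$ there remains zero for $t<T$. Hence $w=0$ for $|x|\ge1$, $t<T$.

So $u$ and $u_0$ have the same first derivatives on $\partial B$ for $t<T$. Both vanish in $B$ for $t<-1$. Comparing (2) for $u$ with the Euclidean version of (2) for $u_0$, we get
$$
\int_B\big(u_t^2+|du|_g^2\big)\,d\mu=\int_B\big((\partial_tu_0)^2+|\nabla u_0|^2\big)\,dx,\qquad t<T .
$$
For $1+\varepsilon<t<T$, the free pulse $u_0$ vanishes on $\overline B$, so both sides are zero. Thus $u(\cdot,t)$ is constant on $\overline B$, and the constant is $0$ by (3).

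We have shown that $w=0$ on $\mathbb R^n\times(1+\varepsilon,T)$. Since $\mathcal Lw=0$ for $t>1+\varepsilon$, identity (2) with $G=\mathbb R^n$ shows that $w$ vanishes at all later times too. This proves (4).

### Step 3. The logarithm of the Laplace transform

For $\lambda\in\mathbb R$ define
$$
v_\lambda(x)=\frac{\int_{\mathbb R} e^{\lambda t}u(x,t)\,dt}{\int_{\mathbb R} e^{\lambda t}f(t)\,dt}.
$$
By (4), for $x$ in a bounded set the integration is over a fixed bounded interval. So $v_\lambda(x)$ is smooth in $(\lambda,x)$. Integrating by parts twice in $t$, and using $u=u_0$ outside $B$, we find
$$
Av_\lambda=\lambda^2v_\lambda\ \text{ in }\mathbb R^n,\qquad v_\lambda=e^{\lambda x\cdot\omega}\ \text{ outside }B .
$$
In particular $Av_0=0$ and $v_0=1$ outside $B$, so $v_0\equiv1$. By compactness of $\overline B$, there is $\lambda_0>0$ such that $v_\lambda>0$ everywhere for $|\lambda|<\lambda_0$. From now on $|\lambda|<\lambda_0$.

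The smooth function $\log v_\lambda$ vanishes at $\lambda=0$. We can therefore write
$$
v_\lambda=e^{\lambda\phi_\lambda},
$$
with $\phi_\lambda(x)$ smooth in $(\lambda,x)$, including at $\lambda=0$. Since $Ae^{\lambda\phi}=(\lambda A\phi+\lambda^2|d\phi|_g^2)e^{\lambda\phi}$, we obtain
$$
A\phi_\lambda=\lambda\big(1-|d\phi_\lambda|_g^2\big),\qquad \phi_\lambda=x\cdot\omega\ \text{ outside }B. \tag{5}
$$
This holds for $\lambda\neq0$, and hence for $\lambda=0$ by continuity.

Put $\alpha=\phi_0$. Then $A\alpha=0$, and $\alpha=x\cdot\omega$ outside $B$. It remains to show that $|d\alpha|_g=1$.

### Step 4. Dirichlet's principle

By (1),
$$
\int_BA\phi_\lambda\,d\mu=\int_{\partial B}\omega\cdot\nu\,dS=0 .
$$
Integrating (5) over $B$ therefore gives
$$
\int_B|d\phi_\lambda|_g^2\,d\mu=\mu(B) \tag{6}
$$
for $\lambda\ne0$, and hence for $\lambda=0$ by continuity.

So $\phi_\lambda$ has the same boundary values and the same Dirichlet integral as the harmonic function $\alpha$. This forces $\phi_\lambda=\alpha$. Indeed, (1) gives $\int_B\langle d(\phi_\lambda-\alpha),d\alpha\rangle_g\,d\mu=0$, and so
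$$
\int_B|d(\phi_\lambda-\alpha)|_g^2\,d\mu=\int_B|d\phi_\lambda|_g^2\,d\mu-\int_B|d\alpha|_g^2\,d\mu=0 .
$$
Now (5) reads $0=\lambda(1-|d\alpha|_g^2)$. Taking $\lambda\ne0$ gives $|d\alpha|_g=1$. ∎

## 4. Proof of Theorem 1

**(a)** The function $\alpha$ of Proposition 2 satisfies $\Delta\alpha=0$ and equals $x\cdot\omega$ outside $B$. Hence $\alpha=x\cdot\omega$ everywhere, and $1=|d\alpha|_g^2=\rho^{-1}$.

**(b)** Here $\mu$ is the Riemannian volume. Let $\alpha_i$ be the function that Proposition 2 gives for $\omega=e_i$. The map $\psi=(\alpha_1,\dots,\alpha_n)$ is the identity outside $B$.

Define $J$ by $d\alpha_1\wedge\dots\wedge d\alpha_n=J\,d\mu$. The $d\alpha_i$ are unit covectors. By Hadamard's determinant inequality, $J\le1$, and equality at a point implies that they are orthonormal there.

Let $|B|$ be the Euclidean volume of $B$. Stokes' theorem gives
$$
\int_BJ\,d\mu=\int_{\partial B}x_1\,dx_2\wedge\dots\wedge dx_n=|B| ,
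$$
and Green's formula (1) gives
$$
\int_B1\,d\mu=\int_B|d\alpha_1|_g^2\,d\mu=\int_{\partial B}x_1\nu_1\,dS=|B| .
$$
Hence $J=1$ in $B$, and the $d\alpha_i$ are orthonormal everywhere. In other words,
$$
g=\sum_i d\alpha_i\otimes d\alpha_i=\psi^*g_0 .
$$
In particular $\psi$ is a local diffeomorphism. It is proper, being the identity outside $B$, so it is a covering map. Since $\mathbb R^n$ is simply connected, $\psi$ is a diffeomorphism. ∎

## 5. Sharpness

**The time.** Theorem 1(a) fails for every $T<1$. Take $\rho\not\equiv1$ with $\rho-1$ compactly supported in $B\cap\{x\cdot\omega>T\}$. For $t<T$, the function $H(t-x\cdot\omega)$ vanishes near the support of $\rho-1$. It therefore solves the equation for $t<T$ and equals $U_\omega$ there.

**Proposition 3.** *Let $A=\Delta_g$ and $T>1$.*

*(i) If $n=2$, a single $T$-transparent direction implies the conclusion of Theorem 1(b).*

*(ii) If $n\ge3$, then for any $n-1$ directions there is a metric for which they are all transparent for all times, but the conclusion of Theorem 1(b) fails.*

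*Proof.* (i) Rotate so that $\omega=e_1$, and take $\alpha$ from Proposition 2. Let $\star$ be the Hodge star of $g$. The form $\star d\alpha$ is closed because $\Delta_g\alpha=0$, so it equals $d\beta$ for a smooth function $\beta$ on $\mathbb R^2$. On the connected set $\mathbb R^2\setminus B$ we have $d\beta=dx_2$, so we may take $\beta=x_2$ there. The covectors $d\alpha,d\beta$ are orthonormal, so $\psi=(\alpha,\beta)$ satisfies $g=\psi^*g_0$. It is a diffeomorphism as in Section 4.

(ii) Rotate so that the directions lie in $\mathbb R^{n-1}\times\{0\}$. The symmetric $(n-1)\times(n-1)$ matrices form a space of dimension $n(n-1)/2>n-1$. So there is such a matrix $S\ne0$ with $\omega^{\top}S\omega=0$ for each given direction $\omega$.

Take a nonzero $h\in C_c^\infty(B)$ so small that $P=I+(\partial_nh)S$ is positive definite. Put $q=-S(\partial_1h,\dots,\partial_{n-1}h)^{\top}$, and define $g$ by
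$$
g^{-1}=\begin{pmatrix}P&q\\ q^{\top}&q^{\top}P^{-1}q+(\det P)^{-1}\end{pmatrix}.
$$
The Schur complement of $P$ is $(\det P)^{-1}$, so this matrix is positive definite with determinant $1$. It is the identity outside the support of $h$. For $j<n$,
$$
\Delta_gx_j=\sum_{i=1}^n\partial_ig^{ij}=\sum_{i<n}S_{ij}\,\partial_i\partial_nh+\partial_nq_j=0 .
$$
For each given $\omega$, the function $\alpha=x\cdot\omega$ thus satisfies $\Delta_g\alpha=0$ and $|d\alpha|_g^2=\omega^{\top}P\omega=1$. Consequently
$$
\mathcal LH(t-\alpha)=(1-|d\alpha|_g^2)\,\delta'(t-\alpha)+(\Delta_g\alpha)\,\delta(t-\alpha)=0,
$$
and $U_\omega=H(t-x\cdot\omega)$ everywhere.

Suppose that $g=\psi^*g_0$ with $\psi$ the identity outside $B$. Then the components $\psi_j$ are $g$-harmonic and have orthonormal differentials. Uniqueness for the Dirichlet problem gives $\psi_j=x_j$ for $j<n$, so $P=I$. Hence $\partial_nh=0$, which is impossible for a nonzero compactly supported $h$. ∎

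The least number of plane waves that distinguishes every metric from the Euclidean one, in the sense of Theorem 1(b), is therefore $1$ when $n=2$ and $n$ when $n\ge3$.
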